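\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title{\bf A short proof of Junge's moment estimate for symmetric norms of
independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f=(f_1,\dots,f_n)$ have independent coordinates, and let $H$ be the
non-increasing rearrangement on $(0,n]$ of their disjoint sum. We give a short,
self-contained proof of Junge's theorem in the following form. For every
normalized symmetric norm $\|\cdot\|_X$ and $1\le p<\infty$,
\[
 \frac14\,(A+B)\le\bigl(\E\|f\|_X^p\bigr)^{1/p}\le\frac{6p}{1+\ln p}\,(A+B),
\]
where $A=(\int_0^1H^p)^{1/p}$ and $B=\|(\int_{k-1}^kH)_{k=1}^n\|_X$. The
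probabilistic part of the proof consists of deleting one coordinate and applying
Markov's inequality to an exponential moment. No inequality of Rosenthal or
Hoffmann-J{\o}rgensen type is used. The same argument shows that the best upper
constant is asymptotic to $p/(e\ln p)$.
\end{abstract}

\section*{Introduction and Notation}

Rosenthal's inequality \cite{Ro} expresses the moments of a sum of independent
random variables, up to constants, through their disjoint sum. Johnson,
Schechtman and Zinn \cite{JSZ} found that the constant grows like $p/\ln p$, and
Johnson and Schechtman \cite{JS} carried the inequality over to rearrangement
invariant spaces. The sum was then replaced by an Orlicz norm in work of Gordon,
Litvak, Sch\"utt and Werner \cite{GLSW}, and by an arbitrary symmetric norm in
work of Montgomery-Smith \cite{MS} and Junge \cite{Ju}. Junge showed that the
order $p/\ln p$ survives in this generality. The purpose of this note is to give
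a direct proof of his theorem.

Throughout, $\|\cdot\|_X$ is a norm on $\R^n$ which is invariant under
permutations and sign changes of the coordinates, with $\|e_i\|_X=1$. Such a
norm is monotone in the moduli of the coordinates and dominates the maximum
norm. For a random vector $f=(f_1,\dots,f_n)$ put
\[
 H(s)=\inf\Bigl\{t\ge0:\ \sum_{i=1}^n\Pb(|f_i|>t)\le s\Bigr\},\qquad 0<s\le n.
\]
In the notation of \cite{Ju}, $H(s)=h^*(s/n)$. The quantities that appear there
are
\[
 a_k=\int_{k-1}^kH(s)\,ds,\qquad
 A=\Bigl(\int_0^1H(s)^p\,ds\Bigr)^{1/p},\qquad
 B=\Bigl\|\sum_{k=1}^na_ke_k\Bigr\|_X .
\]

\begin{theorem}\label{main}
If $f_1,\dots,f_n$ are independent and $1\le p<\infty$, then
\[
 \frac14\,(A+B)\le\bigl(\E\|f\|_X^p\bigr)^{1/p}\le\frac{6p}{1+\ln p}\,(A+B).
\]
Let $C_p$ be the least constant that can replace $6p/(1+\ln p)$ for all $n$, $X$
and $f$. Then $C_p=(1+o(1))\,p/(e\ln p)$ as $p\to\infty$.
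\end{theorem}

This contains \cite[Theorem 0.2]{Ju}, which has $1/(2+4\sqrt2)$ on the left and
an unspecified constant in place of $6$, and which asserts that the order is
optimal. As in \cite{Ju}, the growth in $p$ comes from a counting estimate.

\begin{theorem}\label{comb}
Suppose that each of $N_1,\dots,N_n$ is a finite sum of independent
$\{0,1\}$-valued random variables and that $\E N_k\le k$. Let $W=\max_kN_k/k$.
Then for $1\le p<\infty$ and $z>1$,
\[
 \|W\|_p\le\frac{z+\Gamma(p+1)^{1/p}}{\ln z}.
\]
In particular, $\|W\|_p\le(e+1)\,p/(1+\ln p)$.
\end{theorem}

No assumption is made on the joint distribution of $N_1,\dots,N_n$. Junge's
estimate for doubly stochastic matrices is a special case (Remark \ref{ds}).

Let us compare with the earlier proofs of the upper bound. Junge cuts each $f_i$
into three pieces. Two are treated by Rosenthal's inequality with the constant
of \cite{JSZ}. The third is discretized and reduced to the estimate for doubly
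stochastic matrices, which takes Birkhoff's theorem and several pages of
calculation. Quasi-norms were considered later in \cite{AT,JSXZ}. The upper
bound in \cite{JSXZ} quotes both Junge's matrix estimate and the
Johnson--Schechtman inequality. Montgomery-Smith \cite{MS} bounds one quantile
of $\|f\|_X$ by an elementary argument and passes to moments by the
vector-valued results of \cite{HMS}. One can reach the order $p/\ln p$ along his
route by invoking the sharp form of the Hoffmann-J{\o}rgensen inequality
\cite{Ta,KSz}. In the proof below the variables are neither cut into pieces nor
discretized. Lemma \ref{dec} takes the place of the quoted moment inequalities,
and Theorem \ref{comb} has a proof of a few lines. For the lower estimate, Lemma
\ref{top} replaces the inequalities of Geiss and of Kwapie\'n and Sch\"utt used
in \cite{Ju}, and the random thinning used in \cite{MS}.

Several ingredients are borrowed. The Abel summation in Section 1 is that of
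\cite{Ju,MS}. The variable $W$ and its use as a dilation factor are due to
Junge, and Lemma \ref{split} is a variant of \cite[Lemma 2.2]{Ju}; see also the
proof of \cite[Lemma 3.2]{JSXZ}. A union bound over the order statistics occurs
in \cite{MS}, where it is traced to van Zuijlen, Marcus--Pisier and
Marcus--Zinn. Removing one variable to gain independence is a classical device,
present already in \cite{Ro}. Up to its constant, Lemma \ref{top} is in
\cite{Ju,MS}. Its proof starts from the usual $K$-functional threshold bound
(compare \cite{ISw}), and evaluating that bound at a sampled threshold is in the
spirit of the prophet inequalities of \cite{SC,RWW}. Finally, for sums of
non-negative variables the exact Rosenthal constant is known to be given by a
Poisson moment \cite{ISh}, so the asymptotic value $p/(e\ln p)$ is familiar for
$X=\ell_1^n$.

We write $\|\cdot\|_p$ for the norm of $L_p(\Pb)$. For $x\in\R^n$, let
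$x_1^*\ge\dots\ge x_n^*$ be the ordered moduli of its coordinates, and put
$x_{n+1}^*=0$ and $|x|_k=x_1^*+\dots+x_k^*$. Thus $f_k^*$ is the random $k$-th
largest of $|f_1|,\dots,|f_n|$. We may assume that $f_i\ge0$. The only facts
needed about the non-increasing function $H$ are the defining properties of a
rearrangement,
\begin{equation}\label{H}
 \sum_{i=1}^n\Pb\bigl(f_i>H(k)\bigr)\le k,\qquad
 \sum_{i=1}^n\E\,\phi(f_i)=\int_0^n\phi(H(s))\,ds,
\end{equation}
for $1\le k\le n$ and Borel functions $\phi\ge0$. If some $f_i$ is not in $L_p$,
then $A$ and $\E\|f\|_X^p$ are both infinite, so we also assume that $f_i\in L_p$.

Let $f^{(i)}$ be the vector $f$ with its $i$-th coordinate replaced by $0$. Both
halves of the proof use the following observation.
\begin{quote}
$(*)$\quad The vector $f^{(i)}$ is independent of $f_i$. For every $t\ge0$,
passing from $f$ to $f^{(i)}$ lowers the number of coordinates larger than $t$
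by $0$ or $1$.
\end{quote}

Section 1 contains the lower estimate. Section 2 derives the upper bound from
Theorem \ref{comb}. That theorem and the optimality of the constant are proved
in Section 3.

\section{The lower estimate}

We begin with the norms $|\cdot|_k$.

\begin{lemma}\label{top}
For independent, integrable $f_1,\dots,f_n\ge0$ and $1\le k\le n$,
\[
 \int_0^kH(s)\,ds\le2\,\E|f|_k .
\]
\end{lemma}

\begin{proof}
Let $\varphi_i(t)=\E(f_i-t)_+$. Since $H\le t+(H-t)_+$, \eqref{H} gives
\begin{equation}\label{thr}
 \int_0^kH(s)\,ds\le kt+\sum_{i=1}^n\varphi_i(t)\qquad\text{for all }t\ge0 .
\end{equation}
Let $T_i$ be the $k$-th largest coordinate of $f^{(i)}$. By $(*)$, $T_i$ is
independent of $f_i$ and $f_{k+1}^*\le T_i\le f_k^*$. As $\varphi_i$ is
non-increasing,
\[
 \E\,\varphi_i(f_k^*)\le\E\,\varphi_i(T_i)=\E(f_i-T_i)_+\le\E(f_i-f_{k+1}^*)_+ .
\]
Put $t=f_k^*(\omega)$ in \eqref{thr} and integrate over $\omega$. We obtain
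\[
 \int_0^kH(s)\,ds\le\E\Bigl[kf_k^*+\sum_{i=1}^n(f_i-f_{k+1}^*)_+\Bigr].
\]
Here $kf_k^*\le|f|_k$, and the sum equals $|f|_k-kf_{k+1}^*\le|f|_k$.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{main}]
Choose $y$ in the unit ball of $X^*$ with $B=\sum_ky_ka_k$. The dual norm is
symmetric and $a_1\ge\dots\ge a_n\ge0$, so we may take
$y_1\ge\dots\ge y_n\ge y_{n+1}:=0$. Abel summation and Lemma \ref{top} give
\begin{align*}
 B=\sum_{k=1}^n(y_k-y_{k+1})\int_0^kH(s)\,ds
 &\le2\,\E\sum_{k=1}^n(y_k-y_{k+1})|f|_k\\
 &=2\,\E\sum_{k=1}^ny_kf_k^*\le2\,\E\|f\|_X .
\end{align*}
Next apply Lemma \ref{top} with $k=1$ to the variables $f_i^p$, for which $H$
becomes $H^p$. This gives $A^p\le2\,\E(f_1^*)^p\le2\,\E\|f\|_X^p$. Hence
\[
 A+B\le(2^{1/p}+2)\bigl(\E\|f\|_X^p\bigr)^{1/p}
 \le4\bigl(\E\|f\|_X^p\bigr)^{1/p}.\qedhere
\]
\end{proof}

\section{The upper bound}

In this section we put
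\[
 N_k=\operatorname{card}\{i:\ f_i>H(k)\},\qquad
 W=\max_{1\le k\le n}\frac{N_k}{k}.
\]
By \eqref{H}, these variables satisfy the hypotheses of Theorem \ref{comb}. The
first lemma holds at every point of the probability space.

\begin{lemma}\label{split}
$\|f\|_X\le(W+1)(f_1^*+B)$.
\end{lemma}

\begin{proof}
Let $m=\lfloor W\rfloor+1$. At most $mk$ coordinates of $f$ exceed $H(k)$, so
$f_j^*\le H(k)\le a_k$ whenever $k\ge1$ and $mk<j\le n$. Divide
$(f_1^*,\dots,f_n^*)$ according to the residue of the index modulo $m$. Each of
the resulting sequences $(f_r^*,f_{m+r}^*,f_{2m+r}^*,\dots)$, $1\le r\le m$, is
dominated term by term by $(f_1^*,a_1,a_2,\dots)$. Padded with zeros, it
therefore has norm at most $f_1^*+B$. Now use the triangle inequality and
$m\le W+1$.
\end{proof}

The factors $W+1$ and $f_1^*$ are dependent. However, a single coordinate
changes $W$ by at most $1$, and this is enough to separate them.

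\begin{lemma}\label{dec}
$\|(W+1)f_1^*\|_p\le\|W+2\|_p\,A$.
\end{lemma}

\begin{proof}
Define $W_i$ as $W$, with $f^{(i)}$ in place of $f$ and with the same levels
$H(k)$. By $(*)$, $W_i$ is independent of $f_i$ and $W_i\le W\le W_i+1$. Let
$t=H(1)^p$. From $(f_1^*)^p\le t+\sum_i(f_i^p-t)_+$ and \eqref{H} we get
\begin{align*}
 \E\bigl[(W+1)^p(f_1^*)^p\bigr]
 &\le t\,\E(W+1)^p+\sum_{i=1}^n\E(W_i+2)^p\;\E(f_i^p-t)_+\\
 &\le\E(W+2)^p\,\Bigl(t+\int_0^n\bigl(H(s)^p-t\bigr)_+\,ds\Bigr).
\end{align*}
Since $H^p\ge t$ on $(0,1]$ and $H^p\le t$ on $[1,n]$, the last factor equals
$A^p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
The two lemmas yield
\begin{equation}\label{up}
 \bigl(\E\|f\|_X^p\bigr)^{1/p}\le\bigl(\|W\|_p+2\bigr)(A+B).
\end{equation}
By Theorem \ref{comb} and $1+\ln p\le p$,
\[
 \|W\|_p+2\le\frac{(e+3)\,p}{1+\ln p}\le\frac{6p}{1+\ln p}.
\]
For large $p$, take $z=p/\ln p$ in Theorem \ref{comb}. Then $z=o(p)$ and
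$\ln z=(1+o(1))\ln p$, while $\Gamma(p+1)^{1/p}=(1+o(1))\,p/e$ by Stirling's
formula. So \eqref{up} also gives $C_p\le(1+o(1))\,p/(e\ln p)$.
\end{proof}

\section{The combinatorial estimate}

\begin{proof}[Proof of Theorem \ref{comb}]
If the summands of $N_k$ have means $q_i$, then
\[
 \E z^{N_k}=\prod_i\bigl(1+(z-1)q_i\bigr)\le e^{(z-1)k}.
\]
By Markov's inequality, for every $u\ge0$,
\[
 \Pb(W\ln z-z>u)\le\sum_{k=1}^n\Pb\bigl(z^{N_k}>e^{(z+u)k}\bigr)
 \le\sum_{k=1}^ne^{-(1+u)k}\le\frac{e^{-u}}{e-1}\le e^{-u}.
\]
Therefore $\E(W\ln z-z)_+^p\le\int_0^\infty pu^{p-1}e^{-u}\,du=\Gamma(p+1)$, and
the triangle inequality in $L_p$ gives the first assertion. For the second, take
$z=ep$ and use $\Gamma(p+1)\le p^{\lfloor p\rfloor}\le p^p$. The latter follows
from $\Gamma(x+1)=x\Gamma(x)$ and $\Gamma\le1$ on $[1,2]$.
\end{proof}

It remains to bound $C_p$ from below. We use Bernoulli variables, as in
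\cite{JSZ,Ju}, and choose $n$ so that a single outcome suffices.

\begin{exam}\label{ex}
Let $n=\lceil p/(1+\ln p)\rceil$, $X=\ell_1^n$ and $0<\lambda\le1$. Independent
$\{0,1\}$-valued variables $f_1,\dots,f_n$ of mean $\lambda/n$ show that
\[
 C_p\ge\frac1{2e^2}\,\frac{p}{1+\ln p}\quad(p\ge1),\qquad
 \liminf_{p\to\infty}\frac{e\ln p}{p}\,C_p\ge1 .
\]
\end{exam}

\begin{proof}
Here $H=1_{(0,\lambda)}$, so $A+B=\lambda^{1/p}+\lambda\le1+\lambda$. The event
$f_1=\dots=f_n=1$ gives
\[
 \bigl(\E\|f\|_X^p\bigr)^{1/p}\ge n\,(\lambda/n)^{n/p}.
\]
We have $n\le2p/(1+\ln p)\le ep$, hence $n\ln n\le2p$. For $\lambda=1$ the
right-hand side is therefore at least $e^{-2}n$, which proves the first bound.
For fixed $\lambda$ we have $\frac np\ln\frac n\lambda\to1$ as $p\to\infty$. Thus
the lower limit is at least $1/(1+\lambda)$, and we let $\lambda\to0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

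\begin{rem}\label{ds}
Let $(\mu_{il})$ be a doubly stochastic $n\times n$ matrix, and let
$j_1,\dots,j_n$ be independent with $\Pb(j_i=l)=\mu_{il}$. Then
$N_k=\operatorname{card}\{i:j_i\le k\}$ has mean $k$, so Theorem \ref{comb}
gives \cite[Theorem 0.3]{Ju} with $c_0=e+1$. For $\mu_{il}=1/n$, the variable
$N_1\le W$ is distributed as $\|f\|_X$ in Example \ref{ex} with $\lambda=1$.
Hence the order is optimal in that theorem as well.
\end{rem}

\end{document}
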